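\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\ps}{\mathbf{p}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFK}{\mathit{HFK}}
\newcommand{\bCF}{\mathbf{CF}}
\newcommand{\oCF}{\overline{\mathit{CF}}{}^-}
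\renewcommand{\d}{\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spin}{Spin}

\title{The equivariant link surgery formula on the chain level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hendricks, Mallick, Stoffregen and Zemke showed that the action of a symmetry on the link surgery complex computes its action on the Heegaard Floer homology of the surgery. We lift this comparison from homology to the singly pointed Floer complex, for every framed link and every symmetry. The formula has a correction term which cannot be removed. After a split unknot is added to the link, it yields an equivariant homotopy equivalence over $\bF[[U]]$. We also decide when the extra component is needed. Among surgeries which are rational homology spheres, the equivariant surgery complex determines the equivariant homotopy type if and only if the permutation of the components has a cycle of odd length. It determines the local equivalence class if and only if some cycle has length not divisible by four.
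\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Heegaard Floer complex $\CF^-(M,w)$ of Ozsv\'ath and Szab\'o \cite{OS04} is a chain complex over $\bF[U]$, where $\bF=\Z/2$, attached to a closed oriented 3-manifold with a basepoint. A based diffeomorphism $\Phi$ acts on it by a chain map $\CF(\Phi)$, which is well defined up to $\bF[U]$-linear homotopy \cite{JTZ}. Many applications depend on this homotopy class, and not only on the induced map on homology. Examples include the local equivalence class used by Dai, Hedden and Mallick to detect corks \cite{DHM}, and the connected homology of covering involutions \cite{AKS}.

Suppose that $M=Y_\Lambda(L)$ is surgery on a framed link $L=K_1\cup\dots\cup K_\ell$ in a closed, connected, oriented 3-manifold $Y$. The link surgery complex $\cC_\Lambda(Y,L)$ of \cite{MO,Zem23} is a complex over $\bF[[U_1,\dots,U_\ell]]$. It computes the completed Floer complex $\bCF^-(M,\ws)$, where $\ws=\{w_1,\dots,w_\ell\}$ contains one basepoint in each surgery solid torus. A symmetry $\phi$ of the framed link induces a permutation $\varrho$ of the components and a diffeomorphism $\Phi$ of $M$. Hendricks, Mallick, Stoffregen and Zemke \cite{HMSZ} constructed an endomorphism $\cC(\phi)$ of the surgery complex, and identified it with the action of $\Phi$ on $\bCF^-(M,\ws)$.

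For a knot, this computes the singly pointed action on the chain level. For a link, their comparison with the singly pointed action holds on homology \cite[Theorem~1.11]{HMSZ}. The obstacle, which they point out in \cite[Remark~1.12]{HMSZ}, is that $\cC(\phi)$ permutes the variables $U_i$. The action on homology does not determine the local equivalence class, so the obstacle matters in applications. In this paper we carry out the comparison on the chain level.

Write $\Theta_i$ for the formal derivative of the differential of $\cC_\Lambda(Y,L)$ with respect to $U_i$. (This map is usually called $\Phi_{w_i}$. We reserve $\Phi$ for diffeomorphisms.) For $I\subseteq\{1,\dots,\ell\}$, set
\begin{equation}\label{eq:Q}
\Theta_I=\prod_{i\in I}\Theta_i\qquad\text{and}\qquad
Q_\varrho=\prod_{\substack{i<j\\ \varrho(i)>\varrho(j)}}(\id+U_1\Theta_i\Theta_j).
\end{equation}
Choose a point $w_0\in M\setminus\ws$ and arcs $\lambda_i$ from $w_0$ to $w_i$. Given $\phi$, isotope $\Phi$ relative to $\ws$ so that it fixes $w_0$. Let $\gamma_i$ be the loop which leaves $w_0$ along $\Phi^{-1}(\lambda_{\varrho(i)})$ and returns along $\lambda_i$. Write $A_I=\prod_{i\in I}A_{\gamma_i}$, where $A_\gamma$ is the action of $H_1(M)/\Tors$.

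\begin{thm}\label{thm:main}
Let every $U_i$ act on $\bCF^-(M,w_0)$ by $U$. There is an $\bF[[U_1,\dots,U_\ell]]$-linear quasi-isomorphism $\Pi\colon\cC_\Lambda(Y,L)\to\bCF^-(M,w_0)$ such that, for every symmetry $\phi$,
\[
\Pi\circ\cC(\phi)\simeq\bCF(\Phi)\circ\Bigg(\sum_{I\subseteq\{1,\dots,\ell\}}A_I\circ\Pi\circ\Theta_I\Bigg)\circ Q_\varrho
\]
by an $\bF[[U_1,\dots,U_\ell]]$-linear homotopy. If $M$ is a rational homology sphere, this reads
\[
\Pi\circ\cC(\phi)\simeq\bCF(\Phi)\circ\Pi\circ Q_\varrho.
\]
\end{thm}

\begin{rem}
The maps $\Theta_i$ vanish on homology, so Theorem~\ref{thm:main} recovers \cite[Theorem~1.11]{HMSZ}. The factor $Q_\varrho$ cannot be removed by choosing a different graded $\Pi$, even when $M=S^3$. See Remark~\ref{rem:twist}.
\end{rem}

\subsection{Formulas with one variable}
All of the correction terms can be absorbed if we restrict to a suitable variable. Write $P_\gamma$ for the diffeomorphism which pushes $w_0$ around a loop $\gamma$.

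\begin{thm}\label{thm:odd}
Let $O\subseteq\{1,\dots,\ell\}$ be a $\varrho$-invariant set of odd cardinality, and let $U$ act on $\cC_\Lambda(Y,L)$ by $U_O=\sum_{i\in O}U_i$. Then $\Pi$ is an $\bF[[U]]$-linear homotopy equivalence, and
\[
\Pi\circ\cC(\phi)\simeq\bCF(\Phi\circ P_\gamma)\circ\Pi,\qquad\text{where }\gamma=\prod_{i\in O}\gamma_i,
\]
by an $\bF[[U]]$-linear homotopy. If $O=\{j\}$, the pair $(\bCF^-(M,w_0),\bCF(\Phi\circ P_\gamma))$ is homotopy equivalent to $(\bCF^-(M,w_j),\bCF(\Phi))$.
\end{thm}

Any symmetry can be isotoped, away from $L$, to be the identity on a ball in $Y\setminus L$. This gives a one-variable formula with no hypothesis on $\varrho$.

\begin{cor}\label{cor:unknot}
Suppose that $\phi$ is the identity on a ball in $Y\setminus L$ which contains $w_0$. Let $(L^+,\Lambda^+)$ be obtained by adding a $+1$-framed unknot $K_0$ in this ball, and let $U$ act by $U_0$. Then there is an equivariant homotopy equivalence over $\bF[[U]]$
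\[
(\cC_{\Lambda^+}(Y,L^+),\cC(\phi))\simeq(\bCF^-(M,w_0),\bCF(\Phi)).
\]
\end{cor}

\subsection{Local equivalence classes}
One would most like a formula which uses only the original link. Suppose that $M$ is a rational homology sphere and that $\Phi$ fixes $\frs\in\Spin^c(M)$. We call the $\frs$-summand of $(\cC_\Lambda(Y,L),\cC(\phi))$, with its grading and the action of all the $U_i$, the \emph{surgery pair}. For a fixed $\varrho$, we say that the surgery pair \emph{determines} an invariant if that invariant agrees on any two examples with permutation $\varrho$ whose surgery pairs are homotopy equivalent.

\begin{thm}\label{thm:sharp}
Let $\varrho$ be a permutation of $\{1,\dots,\ell\}$.
\begin{enumerate}
\item The surgery pair determines $(\CF^-(M,\frs),\CF(\Phi))$ up to equivariant homotopy equivalence if and only if $\varrho$ has a cycle of odd length.
\item The surgery pair determines the local equivalence class of $(\CF^-(M,\frs),\CF(\Phi))$ if and only if $\varrho$ has a cycle whose length is not divisible by $4$.
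\end{enumerate}
In both statements, the counterexamples are pairs of symmetries of a single framed link whose surgery is an integer homology sphere.
\end{thm}

When the condition in (2) holds we prove more: the surgery pairs also detect the partial order on local equivalence classes (Theorem~\ref{thm:order}). The condition holds for every involution, so we obtain the following.

\begin{cor}
If $\phi$ is induced by an involution and $M$ is an integer homology sphere, then the surgery pair determines the invariant $h_\tau$ of \cite{DHM} for $(M,\Phi)$. This includes the case that the involution fixes no component of $L$.
\end{cor}

All holomorphic curve counts in this paper are quoted, chiefly from \cite{HMSZ} and from Zemke's graph TQFT \cite{Zem15}. The closest earlier argument is in \cite[Section~10]{HMSZ}, where basepoint swapping maps are computed and shown to be trivial on homology. The case $O=\{j\}$ of Theorem~\ref{thm:odd} can also be extracted from that section. We instead define $\Pi$ using a star-shaped graph, and $Q_\varrho$ records the change of cyclic order at its central vertex. The use of $d/dU$ as a homotopy is borrowed from \cite{Zem15}, and the minimal idempotent in Section~\ref{sec:duality} is a form of the connected complex of Hendricks, Hom and Lidman \cite{HHL}. A different passage to one variable, for the bimodules of two-component links and without symmetries, is announced in \cite{CZZ}.

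\subsection{Further directions}
Two questions are not addressed here.
\begin{enumerate}
\item The counterexamples in Theorem~\ref{thm:sharp} are links in homology spheres other than $S^3$. We do not know whether such examples exist with $Y=S^3$.
\item As in \cite{HMSZ}, we do not compute the conjugation involution $\iota$, and hence we do not compute the invariant $h_{\iota\circ\tau}$ of \cite{DHM}.
\end{enumerate}

\subsection{Organization}
Sections~\ref{sec:top} and~\ref{sec:alg} contain topological and algebraic background. In Section~\ref{sec:formula} we prove Theorems~\ref{thm:main} and~\ref{thm:odd} and Corollary~\ref{cor:unknot}. In Section~\ref{sec:local} we prove the positive assertions of Theorem~\ref{thm:sharp}, and in Section~\ref{sec:examples} we construct the counterexamples.

\section{Topological background}\label{sec:top}

\subsection{The multi-pointed surgery formula}
Links are strongly framed, and a \emph{symmetry} is an orientation preserving diffeomorphism of strongly framed links from $(Y,L)$ to itself \cite[Section~2.1]{HMSZ}. It may permute the components and reverse their orientations. We index so that $\Phi(w_i)=w_{\varrho(i)}$. A map $f$ is \emph{$\varrho$-linear} if it is semilinear for the ring automorphism $U_i\mapsto U_{\varrho(i)}$. Both $\cC(\phi)$ and the action of $\Phi$ on $\CF^-(M,\ws)$ are $\varrho$-linear.

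\begin{thm}[{\cite[Theorem~14.1]{HMSZ}}]\label{thm:HMSZ}
There is an $\bF[[U_1,\dots,U_\ell]]$-linear homotopy equivalence $\Gamma\colon\bCF^-(M,\ws)\to\cC_\Lambda(Y,L)$ such that, for every symmetry $\phi$, there is a $\varrho$-linear homotopy
\[
\cC(\phi)\circ\Gamma\simeq\Gamma\circ\bCF(\Phi).
\]
\end{thm}

In the proof given there, $\Gamma$ is a polygon counting map which does not involve $\phi$. The homotopy is a relabeling of the diagram followed by $\bF[[U_1,\dots,U_\ell]]$-linear maps, which is why it is $\varrho$-linear.

In Section~\ref{sec:examples} we also use the case of a knot $K$ in an integer homology sphere $Y$. The surgery complex $\bX_n(Y,K)$ is then the cone of maps $v\colon A_s\to B_s$ and $h\colon A_s\to B_{s+n}$, where $B_s\simeq\bCF^-(Y)$ \cite{OS08b}. If $\phi$ reverses the orientation of $K$, then $\bX(\phi)$ carries the subcomplex $B_s$ to $B_{n-s}$ by a homotopy equivalence \cite[Section~5.2]{HMSZ}.

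\subsection{The graph TQFT}
For a nonempty finite set $\ps\subseteq M$, let $\oCF(M,\ps)$ be the quotient of $\CF^-(M,\ps)$ in which all the variables equal $U$. On these complexes Zemke \cite{Zem15} defines three kinds of $\bF[U]$-linear chain maps, all natural under diffeomorphisms up to homotopy. The maps $S_w^\pm$ add or remove a basepoint $w$. The map $A_\lambda$ is defined when $\lambda$ is a closed loop or an arc joining two basepoints. The map $\Theta_w$ is induced by the derivative of the differential of $\CF^-(M,\ps)$ with respect to the variable of $w$. We use the following relations, in which a loop has empty boundary. They are proven in \cite[Sections~5, 6, 7 and~14]{Zem15}; see also \cite[Section~10]{HMSZ}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Stabilizations and destabilizations at distinct points commute up to homotopy. The maps $S_w^\pm$ commute up to homotopy with $A_\lambda$ if $w\notin\d\lambda$, and with $\Theta_{w'}$ if $w'\ne w$.
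\item\label{G2} The map $A_\lambda$ is additive under concatenation, up to homotopy, and $[A_\lambda,A_{\lambda'}]\simeq|\d\lambda\cap\d\lambda'|\cdot U$.
\item\label{G3} If $\lambda$ joins $w$ to $w'$, then $S_w^-A_\lambda S_w^+\simeq\id$. The map $S_w^-A_\lambda S_{w'}^+$ is homotopic to the map for moving $w$ to $w'$ along $\lambda$, and so is a homotopy equivalence.
\item\label{G4} We have $S_w^-\Theta_w\simeq0$. The commutator $[\Theta_w,A_\lambda]$ is homotopic to $\id$ if $w\in\d\lambda$, and to $0$ otherwise.
\item\label{G5} For a loop $\gamma$ at $w$, we have $\CF(P_\gamma)\simeq\id+\Theta_wA_\gamma$, and the homotopy class of $A_\gamma$ depends only on $[\gamma]\in H_1(M)/\Tors$ \cite[Theorem~D]{Zem15}.
\end{enumerate}
The map $S_w^+$ is also defined before the variables are identified. There it is a quasi-isomorphism $\CF^-(M,\ps)\to\CF^-(M,\ps\cup\{w\})$; see \cite[Proposition~6.5]{OS08a} and \cite[Section~10.1]{HMSZ}.

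The one-handle cobordism from $M_1\sqcup M_2$ to $M_1\#M_2$, with a trivalent graph, induces a homotopy equivalence \cite[Proposition~5.2]{HMZ}
\begin{equation}\label{eq:sum}
\CF^-(M_1)\otimes_{\bF[U]}\CF^-(M_2)\to\CF^-(M_1\#M_2).
\end{equation}
Graph cobordism maps are diffeomorphism invariant \cite[Theorem~A]{Zem15}. So if $\Phi_i$ is the identity on the ball of $M_i$ used to form the sum, then \eqref{eq:sum} intertwines $\CF(\Phi_1)\otimes\CF(\Phi_2)$ with $\CF(\Phi_1\#\Phi_2)$; compare \cite{DHM}.

If $M_1=M_2$, there is an involution $\sigma$ of the connected sum which exchanges the summands. It extends over the cobordism, preserving the graph and reversing the cyclic order at the vertex. The cyclic order only specifies the order in which certain maps $A_\lambda$ are composed, and by \ref{G2} these commute modulo $U$. Hence, under \eqref{eq:sum}, $\sigma$ acts on $\widehat{\HF}(M_1)^{\otimes2}$ by exchanging the factors.

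\section{Algebraic background}\label{sec:alg}

Let $R$ be $\bF[U_1,\dots,U_\ell]$ or its completion. A complex over $\bF[U]$, or $\bF[[U]]$, is regarded as an $R$-complex by letting each $U_i$ act by $U$. Note that a $\varrho$-linear map into such a complex is $R$-linear. We write $[X,X']$ for the group of homotopy classes of $R$-linear chain maps, and $[X,X']_d$ for its degree $d$ part in the graded case.

\subsection{Basepoint actions}
Let $\cB$ be a complex which is free over $R$, or a completion of a free module, with a chosen basis. Let $\d_i=\d/\d U_i$ act on the coefficients, and set $\Theta_i=[\d,\d_i]$. This is an $R$-linear chain map which vanishes on homology. If $f$ is a $\varrho$-linear chain map between two such complexes, then $f\d_i+\d_{\varrho(i)}f$ is $\varrho$-linear by the Leibniz rule. It gives a homotopy
\begin{equation}\label{eq:natural}
f\circ\Theta_i\simeq\Theta_{\varrho(i)}\circ f.
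\end{equation}
In particular, the $\Theta_i$ commute up to homotopy with all $R$-linear chain maps, including one another.

For one variable we write $\Theta$. A finitely generated free complex over $\bF[[U]]$, or a graded one over $\bF[U]$, is homotopy equivalent to one in \emph{standard form}. This is a direct sum of rank one complexes and of complexes with $\d x_j=U^{k_j}y_j$ and $k_j\ge1$. In standard form $\Theta x_j=k_jU^{k_j-1}y_j$, and $\Theta^2=0$.

\subsection{Koszul resolutions}
Since $R$ has finite global dimension, acyclic complexes of projective $R$-modules are contractible. We use the standard consequence that, for a finitely generated free complex $\cB$,
\begin{equation}\label{eq:lift}
\text{a quasi-isomorphism $X\to X'$ induces a bijection $[\cB,X]\to[\cB,X']$.}
\end{equation}
Twisting the module structure of the target gives the same statement for $\varrho$-linear maps.

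In the next two lemmas, $\cB$ is a finitely generated free $R$-complex, $C$ is a finitely generated free complex in one variable, and $\epsilon\colon\cB\to C$ is an $R$-linear quasi-isomorphism.

\begin{lem}\label{lem:koszul}
If $|O|$ is odd and $U$ acts on $\cB$ by $U_O$, then $\epsilon$ is a homotopy equivalence over $\bF[U]$, or over $\bF[[U]]$ in the completed case.
\end{lem}

\begin{proof}
We use the polynomial notation. Pick $j\in O$. The elements $U_O$ and $t_i=U_i+U_j$, for $i\ne j$, are coordinates on $R$. Let $\cK$ be the Koszul complex of the $t_i$ over $R$. Its augmentation $\cK\to\bF[U]$ is a homotopy equivalence over $\bF[U_O]$. Hence so is the $R$-linear map $C\otimes_{\bF[U]}\cK\to C$, where $U$ acts on $\cK$ by $U_O$. The domain of this map is finitely generated and free over $R$. By \eqref{eq:lift}, it is homotopy equivalent over $R$ to $\cB$, compatibly with the maps to $C$.
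\end{proof}

Now work with graded complexes over polynomial rings. Define
\[
\cE=\bF[\xi_1,\dots,\xi_\ell]/(\xi_1^2,\dots,\xi_\ell^2),\qquad\xi=\xi_1+\dots+\xi_\ell,\qquad\cE_0=\bF[\xi]/(\xi^2)\subseteq\cE,
\]
where each $\xi_i$ has degree $1$. Write $\xi_I=\prod_{i\in I}\xi_i$. If $C'$ is another finitely generated free $\bF[U]$-complex, then $[C,C']$ is an $\cE_0$-module on which $\xi$ acts by composition with $\Theta$. By \eqref{eq:natural}, we may compose on either side.

\begin{lem}\label{lem:Xi}
The formula $\Xi(h\otimes\xi_I)=h\circ\epsilon\circ\Theta_I$ defines an isomorphism
\[
\Xi\colon[C,C']\otimes_{\cE_0}\cE\to[\cB,C'].
\]
\end{lem}

\begin{proof}
By \eqref{eq:natural} and the previous proof with $O=\{1\}$, we may assume that $C$ is in standard form and that $\cB=C\otimes\cK$. The differential is then
\[
\d_C(U_1)+\sum_{i\ge2}(U_1+U_i)\theta_i,
\]
where $\theta_i$ is contraction with the $i$-th Koszul generator. Thus $\Theta_i=\theta_i$ for $i\ge2$, and $\Theta_1=\Theta_C(U_1)+\sum_{i\ge2}\theta_i$. These maps commute and square to zero, and $\epsilon\circ\sum_i\Theta_i=\Theta\circ\epsilon$. So $\Xi$ is well defined. Since $U_1+U_i$ acts by zero on $C'$, there is a splitting of complexes
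\[
\Hom_R(\cB,C')=\bigoplus_{I\subseteq\{2,\dots,\ell\}}\Hom_{\bF[U]}(C,C')\circ\epsilon\circ\theta_I.
\]
The corresponding elements $\xi_I$ form a basis of $\cE$ over $\cE_0$, so $\Xi$ is bijective.
\end{proof}

\subsection{Local equivalence}
A \emph{$\phi$-complex} is a pair $(C,g)$, where $C$ is a finitely generated free graded $\bF[U]$-complex with $U^{-1}H_*(C)$ of rank one, and $g$ is a grading preserving homotopy equivalence of $C$. We do not require $g^2\simeq\id$, so these are the generalized $\phi$-complexes of \cite[Section~6.1]{HMSZ}. A \emph{morphism} is a grading preserving chain map which intertwines the endomorphisms up to homotopy. It is an \emph{equivalence} if it is a homotopy equivalence, and it is \emph{local} if it is an isomorphism on $U^{-1}H_*$. Two $\phi$-complexes are \emph{locally equivalent} if there are local maps in both directions. The local classes with $g^2\simeq\id$ form a group under tensor product \cite[Section~8]{HMZ}.

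\begin{define}
A \emph{$\varrho$-complex} is a pair $(\cB,f)$, where $\cB$ is a finitely generated free graded $\bF[U_1,\dots,U_\ell]$-complex and $f$ is a grading preserving $\varrho$-linear homotopy equivalence. Morphisms, equivalences and local maps are defined as above, using $R$-linear maps and $\varrho$-linear homotopies. We say that $(\cB,f)$ \emph{lies over} a $\phi$-complex $(C,g)$ if there is a grading preserving $R$-linear quasi-isomorphism $\epsilon\colon\cB\to C$ with
\[
\epsilon\circ f\simeq g\circ\epsilon\circ Q_\varrho.
\]
\end{define}

Suppose that $M$ is a rational homology sphere and that $\Phi$ fixes $\frs$. We regard the $\Spin^c$ splitting and the Maslov grading as part of the surgery complex, normalized so that $\Gamma$ preserves them. By Theorem~\ref{thm:HMSZ}, the surgery pair is equivalent to the completion of the $\varrho$-complex $(\CF^-(M,\ws,\frs),\CF(\Phi))$. This $\varrho$-complex is the span of the homogeneous elements in its completion, so we identify it with the surgery pair.

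\section{The chain level surgery formula}\label{sec:formula}

\subsection{Diffeomorphisms of multi-pointed 3-manifolds}
In this subsection $(M,\ws)$ is any connected multi-pointed 3-manifold. We take $\Phi$ to be any orientation preserving diffeomorphism which permutes $\ws$ by $\varrho$ and fixes a point $w_0\notin\ws$. Define $\lambda_i$, $\gamma_i$ and $A_I$ as in the introduction.

Given arcs $\mu_1,\dots,\mu_k$ from $w_0$ to distinct points of $\ws$, set
\[
E(\mu_1,\dots,\mu_k)=S^-_{w_1}\cdots S^-_{w_\ell}\,A_{\mu_1}\cdots A_{\mu_k}\,S^+_{w_0}\colon\oCF(M,\ws)\to\CF^-(M,w_0).
\]
Define $\epsilon\colon\CF^-(M,\ws)\to\CF^-(M,w_0)$ to be the quotient map onto $\oCF(M,\ws)$ followed by $E(\lambda_1,\dots,\lambda_\ell)$. This map is $R$-linear, and it does not depend on $\Phi$.

\begin{prop}\label{prop:multi}
The map $\epsilon$ is a quasi-isomorphism, and there is an $R$-linear homotopy
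\[
\epsilon\circ\CF(\Phi)\simeq\CF(\Phi)\circ\Big(\sum_IA_I\circ\epsilon\circ\Theta_I\Big)\circ Q_\varrho.
\]
\end{prop}

\begin{proof}
Let $S=S^+_{w_\ell}\cdots S^+_{w_2}$ be the quasi-isomorphism from $\CF^-(M,w_1)$ to $\CF^-(M,\ws)$. Using \ref{G1} and \ref{G3}, we cancel the terms $S^-_{w_i}A_{\lambda_i}S^+_{w_i}$ in $\epsilon\circ S$, for $i=\ell,\dots,2$ in turn. This leaves
\[
\epsilon\circ S\simeq S^-_{w_1}A_{\lambda_1}S^+_{w_0},
\]
which is a homotopy equivalence by \ref{G3}. Hence $\epsilon$ is a quasi-isomorphism.

The quotient map onto $\oCF(M,\ws)$ commutes with $\CF(\Phi)$ and with each $\Theta_i$. It is therefore enough to prove the formula on $\oCF(M,\ws)$ by an $\bF[U]$-linear homotopy. We first record two identities.

Suppose that $\mu_r$ ends at $w_i$. In $E(\mu_1,\dots,\mu_k)\circ\Theta_i$, move $\Theta_i$ to the left using \ref{G1} and \ref{G4}. Its only nonzero commutator is the one with $A_{\mu_r}$, and it is annihilated on reaching the destabilizations. Thus
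\begin{equation}\label{eq:delete}
E(\mu_1,\dots,\mu_k)\circ\Theta_i\simeq E(\mu_1,\dots,\widehat{\mu_r},\dots,\mu_k).
\end{equation}
Next, suppose that $\mu$ and $\mu'$ end at $w_i$ and $w_j$. Their only common endpoint is $w_0$, so $[A_\mu,A_{\mu'}]\simeq U$ by \ref{G2}. Together with \eqref{eq:delete}, this gives
\begin{equation}\label{eq:swap}
E(\dots,\mu',\mu,\dots)\simeq E(\dots,\mu,\mu',\dots)\circ(\id+U\Theta_i\Theta_j).
\end{equation}

Now naturality gives
\[
E(\lambda_1,\dots,\lambda_\ell)\circ\CF(\Phi)\simeq\CF(\Phi)\circ E(\Phi^{-1}\lambda_1,\dots,\Phi^{-1}\lambda_\ell).
\]
On the right, the arc ending at $w_i$ is $\lambda_i'=\Phi^{-1}\lambda_{\varrho(i)}$, and it occupies position $\varrho(i)$. We can sort the arcs by adjacent transpositions, using one for each pair $i<j$ with $\varrho(i)>\varrho(j)$. By \eqref{eq:swap},
\[
E(\Phi^{-1}\lambda_1,\dots,\Phi^{-1}\lambda_\ell)\simeq E(\lambda_1',\dots,\lambda_\ell')\circ Q_\varrho.
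\]
Finally, $A_{\lambda_i'}\simeq A_{\lambda_i}+A_{\gamma_i}$. By \ref{G1} and \ref{G2}, each $A_{\gamma_i}$ commutes up to homotopy with all of the other factors. Expanding the product and applying \eqref{eq:delete}, we obtain
\[
E(\lambda_1',\dots,\lambda_\ell')\simeq\sum_IA_I\circ E(\lambda_1,\dots,\lambda_\ell)\circ\Theta_I.
\]
Combining the last three displays proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Complete the complexes in Proposition~\ref{prop:multi}. In each $\Spin^c$ structure they are finitely generated, so $\epsilon$ remains a quasi-isomorphism by flatness of completion. Let $\Pi$ be the composition of $\epsilon$ with a homotopy inverse of $\Gamma$. That inverse intertwines $\cC(\phi)$ with $\bCF(\Phi)$ by Theorem~\ref{thm:HMSZ}, and it intertwines the maps $\Theta_i$ by \eqref{eq:natural}. The formula now follows from Proposition~\ref{prop:multi}. If $b_1(M)=0$, then $A_I\simeq0$ for $I\ne\emptyset$, by \ref{G5}.
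\end{proof}

When $M$ is a rational homology sphere, we grade $\CF^-(M,\ws)$ so that $S$ preserves gradings. All of the maps and homotopies above are then homogeneous, and $\epsilon$ preserves gradings. We conclude the following.

\begin{cor}\label{cor:over}
The surgery pair lies over $(\CF^-(M,\frs),\CF(\Phi))$.
\end{cor}

\subsection{Restriction to one variable}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The map $\cC(\phi)$ commutes with $U_O$, because $O$ is invariant. By Lemma~\ref{lem:koszul}, $\Pi$ is an $\bF[[U]]$-linear homotopy equivalence.

Let $c_i=\d U_O/\d U_i$, which is $1$ for $i\in O$ and $0$ otherwise. Consider
\[
H_i=\Pi\circ\d_i+c_i\frac{d}{dU}\circ\Pi.
\]
For a power series $p$, each of the two summands of $H_i(p(U_O)x)$ has the extra Leibniz term $c_ip'(U)\Pi(x)$. These cancel, so $H_i$ is $\bF[[U]]$-linear. It gives a homotopy $\Pi\circ\Theta_i\simeq c_i\Theta\circ\Pi$. Since $\Theta^2\simeq0$, we also have $\Pi\circ\Theta_i\Theta_j\simeq0$ over $\bF[[U]]$, for all $i$ and $j$. Theorem~\ref{thm:main} therefore becomes
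\[
\Pi\circ\cC(\phi)\simeq\bCF(\Phi)\circ\Big(\id+\sum_{i\in O}A_{\gamma_i}\Theta\Big)\circ\Pi.
\]
By \ref{G2}, \ref{G4} and \ref{G5}, the middle factor is homotopic to $\bCF(P_\gamma)$.

If $O=\{j\}$, apply Proposition~\ref{prop:multi} with $\{w_j\}$ in place of $\ws$. It gives a homotopy equivalence $\epsilon_j\colon\CF^-(M,w_j)\to\CF^-(M,w_0)$ with
\[
\epsilon_j\circ\CF(\Phi)\simeq\CF(\Phi)\circ(\id+A_{\gamma_j}\Theta)\circ\epsilon_j\simeq\CF(\Phi\circ P_{\gamma_j})\circ\epsilon_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unknot}]
Surgery on $K_0$ replaces the ball by another ball, on which the induced diffeomorphism is the identity. So $Y_{\Lambda^+}(L^+)$, with its induced diffeomorphism and the basepoint for $K_0$, is diffeomorphic to $(M,\Phi,w_0)$. Apply Theorem~\ref{thm:odd} with $O=\{0\}$.
\end{proof}

\section{Local equivalence and the surgery pair}\label{sec:local}

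In this section $(\cB,f)$ lies over $(C,g)$ by a map $\epsilon$, and $(\cB',f')$ lies over $(C',g')$ by a map $\epsilon'$. We write equalities between homotopy classes.

\subsection{Morphisms of $\varrho$-complexes}
By \eqref{eq:lift} and Lemma~\ref{lem:Xi}, the equation $\epsilon'F=\Xi(x)$ gives a bijection between classes $F\in[\cB,\cB']_0$ and elements $x$ of degree zero in $[C,C']\otimes_{\cE_0}\cE$. We call $x$ the \emph{symbol} of $F$. Let $\varrho$ act on symbols by $\xi_i\mapsto\xi_{\varrho(i)}$, which fixes $\cE_0$.

The maps $\Theta$ and $\Theta_i$ vanish on homology. So if $x=\sum_Ih_I\otimes\xi_I$, then $F$ and $h_\emptyset$ induce the same map on homology, under the identifications given by $\epsilon$ and $\epsilon'$.

\begin{prop}\label{prop:symbol}
The map $F$ is a morphism of $\varrho$-complexes if and only if its symbol satisfies
\begin{equation}\label{eq:symbol}
g'\,x=\varrho^{-1}(x)\,g.
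\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:lift}, we have $f'F=Ff$ if and only if $\epsilon'f'F=\epsilon'Ff$. Using \eqref{eq:natural}, we compute
\begin{align*}
\epsilon'f'F&=g'\epsilon'Q_\varrho F=g'\epsilon'FQ_\varrho=\Xi(g'x)\,Q_\varrho,\\
\epsilon'Ff&=\sum_Ih_I\,\epsilon f\,\Theta_{\varrho^{-1}I}=\sum_Ih_I\,g\,\epsilon\,Q_\varrho\Theta_{\varrho^{-1}I}=\Xi(\varrho^{-1}(x)g)\,Q_\varrho.
\end{align*}
Since $Q_\varrho^2=\id$ and $\Xi$ is injective, the claim follows.
\end{proof}

\begin{rem}\label{rem:twist}
Let $L\subseteq S^3$ be a three-component unlink with framings $+1$, and let $\phi$ exchange the first two components. Then $C=\bF[U]$, $g=\id$ and $\Theta=0$. By Lemma~\ref{lem:Xi}, the graded quasi-isomorphisms $\cB\to C$ are $\Xi(1)$ and $\Xi(z)$, where $z=1+U\xi_1\xi_2\ne1$. For $x\in\{1,z\}$, the computation above gives $\Xi(x)f=\Xi(xz)\ne\Xi(x)$. So no graded $R$-linear quasi-isomorphism intertwines $\cC(\phi)$ with $\bCF(\Phi)$.
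\end{rem}

\begin{prop}\label{prop:odd}
For every morphism $(C,g)\to(C',g')$, there is a morphism $(\cB,f)\to(\cB',f')$ which induces the same map on homology. If $\varrho$ has a cycle of odd length, the converse also holds.
\end{prop}

\begin{proof}
If $h$ is a morphism of $\phi$-complexes, then $x=h\otimes1$ satisfies \eqref{eq:symbol}. Conversely, let $O$ be a cycle of odd length. Define an algebra map $\cE\to\cE_0$ by sending $\xi_i$ to $\xi$ for $i\in O$, and to $0$ otherwise. It is $\varrho$-invariant and restricts to the identity on $\cE_0$. It therefore sends a solution $x$ of \eqref{eq:symbol} to a class $h\in[C,C']_0$ with $g'h=hg$. The class $h$ differs from $h_\emptyset$ by a multiple of $\Theta$, so the two agree on homology.
\end{proof}

\subsection{A duality argument}\label{sec:duality}
When all cycles have even length, a solution of \eqref{eq:symbol} only gives a map which intertwines $g$ and $g'$ up to a multiple of $\Theta$. We will remove this error using a linking pairing. Below, $\Tors$ denotes the $U$-torsion submodule. Each graded piece of $[C,C']$ is finite.

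\begin{lem}\label{lem:pairing}
There are perfect pairings
\[
\langle\,,\rangle\colon\Tors[C,C']_d\times\Tors[C',C]_{1-d}\to\bF
\]
which satisfy $\langle uhv,k\rangle=\langle h,vku\rangle$ whenever the compositions make sense. Furthermore, $\Theta\in[C,C]_1$ is torsion, and $\langle\Theta,e\rangle=0$ for every nilpotent $e\in\Tors[C,C]_0$.
\end{lem}

\begin{proof}
The trace pairing identifies $\Hom(C',C)$ with the dual of the complex $\Hom(C,C')$ over $\bF[U]$. Given torsion classes $h$ and $k$, choose $n\ge1$ and a map $m$ with $[\d,m]=U^nh$. Define $\langle h,k\rangle$ to be the coefficient of $U^{n-1}$ in $\tr(km)$.

Changing $m$ by a chain map does not change $\tr(km)$, since $k$ is torsion and $\bF[U]$ is torsion free. Changing $h$ or $k$ by a boundary changes the trace by a multiple of $U^n$. Increasing $n$ multiplies it by a power of $U$. So the pairing is well defined, and the adjunction formula follows from the cyclicity of the trace.

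To see that the pairing is perfect, put $\Hom(C,C')$ in standard form. A summand $\d x=U^jy$ has dual $\d y^*=U^jx^*$. We have $\langle U^ay,U^bx^*\rangle=1$ exactly when $a+b=j-1$, and in that case the two degrees add up to $1$.

For the last claim, put $C$ in standard form. Let $m$ be the projection onto the span of those $x_j$ for which $k_j$ is odd. Then $[\d,m]=U\Theta$. The differential of $C/UC$ vanishes, so $e$ induces a well-defined nilpotent endomorphism $\hat e$ of $C/UC$. This endomorphism preserves the image $V_r$ of $\d^{-1}(U^rC)$ in $C/UC$, for each $r$. The quotient $V_r/V_{r+1}$ has basis $\{x_j:k_j=r\}$. Hence
\[
\langle\Theta,e\rangle=\sum_{r\text{ odd}}\tr\big(\hat e\,|\,V_r/V_{r+1}\big)=0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:correct}
Suppose that $h_0\in[C,C']_0$ is an isomorphism on $U^{-1}H_*$, and that $h_1\in[C,C']_{-1}$ satisfies
\[
g'h_1=h_1g\qquad\text{and}\qquad g'h_0+h_0g=h_1g\,\Theta.
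\]
Then there is a local map from $(C,g)$ to $(C',g')$.
\end{prop}

\begin{proof}
Let $\mathsf S$ be the finite ring of classes in $[C,C]_0$ which commute with $g$. An element of $\mathsf S$ acts on $U^{-1}H_*(C)$ by $1$ or by $0$, according as it is local or not. Among the local idempotents of $\mathsf S$, choose $p$ so that $p\mathsf Sp$ is as small as possible.

We claim that every non-local $e\in p\mathsf Sp$ is nilpotent. Some positive power $e'$ of $e$ is idempotent. Then $p'=p+e'$ is a local idempotent with $p'\mathsf Sp'\subseteq p\mathsf Sp$ and $p'e'=0$. By minimality $e'\in p'\mathsf Sp'$, so $e'=p'e'=0$, as claimed.

Define $T(h)=g'hg^{-1}$. Since $\Theta$ commutes with $g$ and $p$, the hypotheses give
\[
(1+T)(h_0p)=h_1p\,\Theta\,p\in\Tors[C,C']_0.
\]
By Lemma~\ref{lem:pairing}, the image of $1+T$ on $\Tors[C,C']_0$ is the annihilator of
\[
\{k\in\Tors[C',C]_1:kg'=gk\}.
\]
For $k$ in this set, $e=pkh_1p$ lies in $p\mathsf Sp$. It is torsion, hence not local, hence nilpotent. Therefore
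\[
\langle h_1p\,\Theta\,p,k\rangle=\langle\Theta,e\rangle=0.
\]
So there is a torsion class $h_2\in[C,C']_0$ with $(1+T)h_2=(1+T)(h_0p)$. The class $h_0p+h_2$ intertwines $g$ and $g'$, and it agrees with $h_0$ on $U^{-1}H_*$.
\end{proof}

\begin{thm}\label{thm:order}
Suppose that $\varrho$ has a cycle whose length is not divisible by $4$. Then there is a local map $(\cB,f)\to(\cB',f')$ if and only if there is a local map $(C,g)\to(C',g')$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:odd}, it remains to treat a local map $F\colon(\cB,f)\to(\cB',f')$ when $\varrho$ has a cycle $(i_1\,\dots\,i_{2m})$ with $m$ odd. Define an algebra map
\[
\cE\to\bF[\alpha,\beta]/(\alpha^2,\beta^2)
\]
by sending $\xi_{i_r}$ to $\alpha$ for odd $r$, to $\beta$ for even $r$, and all other generators to $0$. It intertwines $\varrho$ with the exchange of $\alpha$ and $\beta$. Since $m$ is odd, it sends $\xi$ to $\alpha+\beta$. The target is thus free over $\cE_0$, with basis $\{1,\alpha\}$.

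Write the image of the symbol of $F$ as $h_0\otimes1+h_1\otimes\alpha$. Then $h_0$ agrees with $F$ on homology. Equation~\eqref{eq:symbol} becomes
\[
g'h_0\otimes1+g'h_1\otimes\alpha=h_0g\otimes1+h_1g\otimes\beta=(h_0g+h_1g\Theta)\otimes1+h_1g\otimes\alpha.
\]
Comparing coefficients gives the hypotheses of Proposition~\ref{prop:correct}.
\end{proof}

\begin{proof}[Proof of the ``if'' assertions of Theorem~\ref{thm:sharp}]
By Corollary~\ref{cor:over}, each surgery pair lies over the $\phi$-complex of its surgery. A quasi-isomorphism of finitely generated free complexes is a homotopy equivalence, so (1) follows from Proposition~\ref{prop:odd}. Statement (2) follows from Theorem~\ref{thm:order}, applied in both directions.
\end{proof}

\begin{rem}
Theorem~\ref{thm:order} also says how to read off the local class. Under its hypothesis, \emph{any} $\phi$-complex over which the surgery pair lies is locally equivalent to $(\CF^-(M,\frs),\CF(\Phi))$.
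\end{rem}

\section{Examples}\label{sec:examples}

In this section we prove the ``only if'' assertions of Theorem~\ref{thm:sharp}.

\subsection{A construction of equivalent surgery pairs}

\begin{lem}\label{lem:mechanism}
Let $(C,g)$ be a $\phi$-complex with $g^2=\id$, and let $C=C_1\oplus C_2$ be a splitting of complexes preserved by $g$. Let $c$ be a chain map of degree $-1$ with $c(C_1)\subseteq C_2$ and $c(C_2)=0$. Set $g'=g+c\Theta$. Assume one of the following:
\begin{enumerate}
\item every cycle of $\varrho$ has length divisible by $4$;
\item every cycle of $\varrho$ has even length, and $gc=cg$.
\end{enumerate}
Then any $\varrho$-complex lying over $(C,g)$ is equivalent to any $\varrho$-complex lying over $(C,g')$.
\end{lem}

\begin{proof}
Along each cycle of $\varrho$, let $h_i$ run periodically through the four maps
\[
0,\qquad cg,\qquad cg+gc,\qquad gc.
\]
If $gc=cg$, this sequence has period two, so the assignment is consistent in both cases. Using $g^2=\id$, one checks that $h_{\varrho(i)}g=c+gh_i$ for all $i$. Each $h_i$ has image in $C_2$, so $g'h_i=gh_i$.

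Let $x=\id\otimes1+\sum_ih_i\otimes\xi_i$. Since $c\Theta\otimes1=\sum_ic\otimes\xi_i$, we have
\[
g'x=g\otimes1+\sum_i(c+gh_i)\otimes\xi_i=g\otimes1+\sum_ih_{\varrho(i)}g\otimes\xi_i=\varrho^{-1}(x)g.
\]
By Proposition~\ref{prop:symbol}, $x$ is the symbol of a morphism. This morphism is an isomorphism on homology, and so it is an equivalence.
\end{proof}

Now let $Y$ be an integer homology sphere, and let $\Psi$ and $\Psi'$ be diffeomorphisms of $Y$ which are the identity on a ball. Place in this ball an $\ell$-component unlink $L$ with framings $+1$. Compose $\Psi$ and $\Psi'$ with a diffeomorphism supported in the ball which permutes the framed components by $\varrho$. This gives two symmetries of $(Y,L)$. The surgery is $Y$ again, and the induced diffeomorphisms are the connected sums of $\Psi$ and $\Psi'$ with a diffeomorphism of $S^3$. By Corollary~\ref{cor:over} and \eqref{eq:sum}, the two surgery pairs lie over $(\CF^-(Y),\CF(\Psi))$ and $(\CF^-(Y),\CF(\Psi'))$.

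It therefore suffices to find $\Psi$ and $\Psi'$ whose actions are inequivalent in the required sense, but are related as in Lemma~\ref{lem:mechanism}. We isotope diffeomorphisms to be the identity on a ball whenever we form a connected sum. On a homology sphere this does not change the action, by \ref{G5}. We normalize gradings so that $\CF^-(S^3)$ is generated in degree $0$.

\subsection{Cycles of length divisible by four}
For a genus one knot in a homology sphere, $v\colon A_s\to B_s$ is a homotopy equivalence for $s\ge1$, and $h$ is a homotopy equivalence for $s\le-1$. Hence
\begin{equation}\label{eq:truncate}
\bX_{+1}\simeq A_0\qquad\text{and}\qquad\bX_{-1}\simeq\Cone\big((v,h)\colon A_0\to B_0\oplus B_{-1}\big).
\end{equation}
A strong inversion preserves the subcomplex $B_0\oplus B_{-1}$ of $\bX_{-1}$ and exchanges its two summands.

Let $\Sigma=\Sigma(2,3,7)=S^3_{-1}(T_{2,3})$, with the involution $\psi$ induced by the strong inversion of the trefoil. Here $A_0\simeq\bF[U]$, and $v$ and $h$ are multiplication by $U$. So $\CF^-(\Sigma)$ is homotopy equivalent to the complex $X$ with generators $a$, $y$ in degree $0$ and $x$ in degree $-1$, and
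\[
\d x=Uy,\qquad\psi a=a+y,\qquad\psi y=y,\qquad\psi x=x.
\]
No non-torsion homology class of degree $0$ is fixed by $\psi$. So $(X,\psi)$ is not locally trivial, as is known from \cite{DHM}.

Take $Y=\Sigma\#\Sigma$, with $\Psi=\psi\#\id$ and $\Psi'=\psi\#\psi$. These act on $C=X\otimes X$ by $g=\psi\otimes\id$ and by $\psi\otimes\psi$. Their local classes are $[X,\psi]$ and $2[X,\psi]$, which are different.

Let $C_1=X\otimes a$ and $C_2=X\otimes\langle x,y\rangle$. The following table defines three chain maps $m$, $n$ and $c$ from $C_1$ to $C_2$, which we extend by zero on $C_2$. It also lists $gn+ng$. We omit tensor signs.
\[
\begin{array}{c|cccc}
&m&n&gn+ng&c\\\hline
aa&ay+yy&ay&ay+yy&0\\
ya&yy&ay&yy&xy+yx\\
xa&xy&ax&yx&xx
\end{array}
\]
We have $\psi\otimes\psi=g+m$. On $C_1$, the map $\Theta$ sends $xa$ to $ya$ and kills $aa$ and $ya$. Therefore
\[
(\id+n)(\psi\otimes\psi)(\id+n)=g+m+gn+ng=g+c\Theta.
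\]
Since $(\id+n)^2=\id$, the pair $(C,\psi\otimes\psi)$ is isomorphic to $(C,g+c\Theta)$. By Lemma~\ref{lem:mechanism}(1), the two surgery pairs are equivalent whenever all cycles of $\varrho$ have length divisible by $4$. This completes the proof of Theorem~\ref{thm:sharp}(2).

\subsection{Cycles of even length}
Call a complex \emph{short} if it is homotopy equivalent to a direct sum of one copy of $\bF[U]$, generated in degree $0$, and shifted copies of
\[
D=\langle x,y\rangle,\qquad\d x=Uy,\qquad\deg y=0.
\]
We write $D[-1]$ for $D$ shifted down by one. Equivalently, a short complex has the form $V\otimes\bF[U]$ with $\d=U\Theta$, where $V$ is a finite-dimensional graded module over $\bF[\Theta]/(\Theta^2)$ and $H_*(V,\Theta)$ is $\bF$ in degree $0$. Tensor products and duals of short complexes are short.

For two short complexes, the homology of $\Hom(V,V')$ with respect to $[\Theta,-]$ is $\bF$ in degree $0$. It follows that $[C,C']_0$ is exactly the space of degree zero maps $V\to V'$ which commute with $\Theta$. So a short $\phi$-complex with $g^2\simeq\id$ is determined up to equivalence by $V$, regarded as a graded module over
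\[
\mathsf H=\bF[g,\Theta]/(g^2+1,\Theta^2).
\]
This is a finite-dimensional Hopf algebra, with $g$ grouplike and $\Theta$ primitive. Hence the dual of a free module is free, and so is its tensor product with any module. We use the same symbol for $D$ and its reduction modulo $U$, with $g$ acting trivially. We write $\bF$ for the trivial module.

\begin{lem}\label{lem:half}
Let $J\subseteq S^3$ be a strongly invertible knot of genus one with $\tau(J)=0$. Then $\CF^-(S^3_{1/2}(J))$ is short, and its torsion homology consists of two copies of $\widehat{\HFK}(J,1)[-1]$. With the action of the inversion, $\widehat{\HF}(S^3_{1/2}(J))$ is the direct sum of $\bF$ and a free $\mathsf H$-module.
\end{lem}

\begin{proof}
In a reduced model of the knot complex, there is an exact sequence
\[
0\to A_0(J)\to A_1(J)\to\widehat{\HFK}(J,1)\to0,
\]
and $U$ acts by zero on the last term. The map from $H_*(A_1(J))\cong\bF[U]$ to $\widehat{\HFK}(J,1)$ vanishes, because $\tau(J)<1$. By \eqref{eq:truncate},
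\[
\HF^-(S^3_{+1}(J))\cong\bF[U]\oplus\widehat{\HFK}(J,1)[-1],
\]
with the free summand generated in degree $0$. In particular, $\CF^-(S^3_{+1}(J))$ is short.

Let $K$ be the mirror of $J$, and let $K^*$ be the dual knot in $Y'=S^3_{-1}(K)=-S^3_{+1}(J)$. It has genus one and inherits a strong inversion. Surgery on $K^*$ with coefficient $+1$ gives $S^3$, and with coefficient $-1$ it gives $S^3_{-1/2}(K)$.

Apply \eqref{eq:truncate} to $K^*$. The first formula shows that $A_0\simeq\bF[U]$, generated in degree $0$. So $v(1)$ and $h(1)$ are non-torsion cycles of degree $0$ in the short complexes $B_0$ and $B_{-1}$, and each generates a rank one summand. Write $B_0=\langle v(1)\rangle\oplus N$, where $N$ is a sum of shifted copies of $D$. The second formula gives
\[
\CF^-(S^3_{-1/2}(K))\simeq\bF[U]\oplus N\oplus N.
\]

Now reduce modulo $U$ and pass to homology. The inclusion of $B_0\oplus B_{-1}$ induces an equivariant surjection
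\[
j\colon\widehat{\HF}(Y')\oplus\widehat{\HF}(Y')\to\widehat{\HF}(S^3_{-1/2}(K)),
\]
which commutes with $\Theta$. Its kernel is spanned by $v(1)+h(1)$. The inversion preserves this kernel and exchanges the two summands, so it sends $v(1)$ to $h(1)$. Writing $\widehat N=N/UN$, we find that the target is
\[
\langle jv(1)\rangle\oplus j\widehat N\oplus gj\widehat N.
\]
The first summand is a trivial module. Since $g^2=\id$ and $\widehat N$ is free over $\bF[\Theta]/(\Theta^2)$, the other two form a free $\mathsf H$-module. Reversing the orientation dualizes the complex and the action, which proves the lemma.
\end{proof}

Let $J_1$ be the stevedore knot, viewed as the $2$-twisted positive Whitehead double of the unknot. Let $J_2$ be the untwisted positive Whitehead double of the figure-eight knot. Both have genus one. Both are strongly invertible, because the companions are and the pattern is preserved by the elliptic involution of the solid torus. By Hedden's formula \cite[Theorems~1.2 and~1.4]{Hed}, both have $\tau=0$, and
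\[
\widehat{\HFK}(J_1,1)\cong\bF^2_{(1)},\qquad\widehat{\HFK}(J_2,1)\cong\bF^2_{(1)}\oplus\bF^2_{(0)}.
\]
Let $M_i=S^3_{1/2}(J_i)$, with its involution $\psi_i$. Lemma~\ref{lem:half} gives
\[
\CF^-(M_1)\simeq\bF[U]\oplus D^4,\qquad\CF^-(M_2)\simeq\bF[U]\oplus D^4\oplus D[-1]^4.
\]
Let $\sigma$ be the involution of $M_1\#M_1$ which exchanges the summands. We take
\[
Y=M_1\#M_1\#M_2,\qquad\Psi=\psi_1\#\psi_1\#\id,\qquad\Psi'=\sigma\#\psi_2.
\]
By Lemma~\ref{lem:half} and \eqref{eq:sum}, the module for $\Psi$ is
\begin{equation}\label{eq:Psi}
\bF\oplus(D\oplus D[-1])^4\oplus(\text{free}).
\end{equation}

For $\Psi'$, recall that $\sigma$ acts on $(\bF\oplus D^4)^{\otimes2}$ by exchanging the factors. The off-diagonal summands are exchanged in pairs, and form a free module. The diagonal summands give $\bF\oplus P^4$, where $P=D\otimes D$ with $g$ exchanging the factors. Tensoring with the module for $\psi_2$ only adds free summands. So the module for $\Psi'$ is
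\begin{equation}\label{eq:Psi'}
\bF\oplus P^4\oplus(\text{free}).
\end{equation}

As a complex, $P$ is the direct sum of $\langle xy,yy\rangle\cong D$ and $\langle xx,xy+yx\rangle\cong D[-1]$. Let $c_0$ send $xy$ to $xx$ and $yy$ to $xy+yx$, and vanish on the second summand. Then $g$ acts on $P$ by $\id+c_0\Theta$.

Both \eqref{eq:Psi} and \eqref{eq:Psi'} have underlying graded vector space $\widehat{\HF}(Y)$. Their free parts therefore have the same graded dimension, and so are isomorphic. Let $(C,g)$ be the $\phi$-complex defined by \eqref{eq:Psi}. Let $C_1$ be the summand $D^4$, and let $C_2$ be the sum of the remaining summands. Let $c\colon D^4\to D[-1]^4$ be the sum of four copies of $c_0$, extended by zero. Then $gc=c=cg$, and the $\phi$-complex of $\Psi'$ is equivalent to $(C,g+c\Theta)$.

By Lemma~\ref{lem:mechanism}(2), the two surgery pairs are equivalent whenever all cycles of $\varrho$ have even length. On the other hand, $\id+g$ has rank one on $P$ and vanishes on $D\oplus D[-1]$. So the ranks of $\id+\Psi_*$ and $\id+\Psi'_*$ on $\widehat{\HF}(Y)$ differ by four, and the two $\phi$-complexes are not equivalent. This completes the proof of Theorem~\ref{thm:sharp}(1).

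\end{document}
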